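\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ddc}{dd^c}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Bc}{\mathscr B}
\newcommand{\Ec}{\mathscr E}
\newcommand{\Gc}{\mathscr G}
\newcommand{\Lc}{\mathscr L}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Cb}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wT}{\widetilde T}
\newcommand{\eps}{\epsilon}

\title{Exponential Convergence toward Attracting Currents and Hyperbolicity for Quasi-attractors of $\Pb^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

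\begin{abstract}
Let $U$ be an arbitrary trapping region of dimension $s$ for a holomorphic endomorphism of $\Pb^k$. We prove that, up to passing to an iterate, the normalized images of every positive closed current of bidimension $(s,s)$ supported in $U$ converge to a combination of attracting currents, with a uniform exponential speed. The equilibrium measures of these currents are hyperbolic, and they are the only ergodic measures of maximal entropy in $U$. This answers three questions of Taflin.
\end{abstract}

\section{Introduction}
Let $f$ be a holomorphic endomorphism of $\Pb^k$ of algebraic degree $d\geq2$. A non-empty open set $U$ with $f(U)\Subset U$ is a \textit{trapping region}, the compact set $A=\cap_{n\geq0}f^n(U)$ is its \textit{attracting set}, and decreasing intersections of attracting sets are \textit{quasi-attractors}. On $\Pb^1$, a proper attracting set is a finite union of sinks, and by the Schwarz lemma the orbits of $U$ approach it exponentially fast. Our aim is to prove the analogous statement in all dimensions, with positive closed currents in place of points.

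We write $\omega$ for the Fubini-Study form, $T$ for the Green current of $f$, and $\Cc_p(E)$ for the set of strongly positive closed $(p,p)$-currents of mass $1$ with support in $E$. Following Daurat \cite{Da14}, $U$ and $A$ have \textit{dimension} $s=k-p$ when $\Cc_p(A)\neq\varnothing$ and $\Cc_{p-1}(A)=\varnothing$. The operator $\Lambda:=d^{-s}f_*$ then acts on $\Cc_p(U)$. A current $\tau$ is \textit{attracting} if it lies in $\Cc_p(V)$ for a trapping region $V$ of dimension $s$ such that the Ces\`aro means of $\Lambda^nR$ tend to $\tau$ for all continuous $R\in\Cc_p(V)$. Its \textit{equilibrium measure} is $\tau\wedge T^s$.

These objects were introduced by Dinh \cite{Di07} under geometric assumptions on $U$. Taflin \cite{Ta18} showed that $\Cc_p(U)$ always contains attracting currents, and only finitely many. He also found an integer $n_0$ such that each of the attracting currents $\tau_1,\ldots,\tau_m$ of $f^{n_0}$ in $\Cc_p(U)$ is the limit of $\Lambda^{nn_0}R$ for all \emph{continuous} $R$ supported in some \emph{smaller} trapping region. Our main theorem removes both restrictions and gives a speed.

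\begin{theorem}\label{th-main}
Let $U$ be a trapping region of dimension $s$, and let $n_0,\tau_1,\ldots,\tau_m$ be as above. There are constants $C>0$ and $0<\lambda<1$ with the following property. For every $S\in\Cc_p(U)$ there exist numbers $c_i(S)\geq0$ of sum $1$ such that
$$\Big|\Big\la\Lambda^{nn_0}S-\sum_{i=1}^mc_i(S)\tau_i,\phi\Big\ra\Big|\leq C\lambda^n\|\phi\|_{\mathcal C^2}$$
for all $n\geq0$ and all test forms $\phi$ of class $\mathcal C^2$.
\end{theorem}

This applies for instance to every algebraic set of pure dimension $s$ contained in $U$. A sink with non-zero multiplier shows that one cannot expect more than an exponential speed. The proof goes together with a study of the measures $\nu_i:=\tau_i\wedge T^s$.

\begin{theorem}\label{th-measure}
In the situation of Theorem \ref{th-main}, the following properties hold.
\begin{itemize}
\item[1)] Each $\nu_i$ has $s$ positive and $k-s$ negative Lyapunov exponents, the value $-\infty$ being allowed.
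\item[2)] $\limsup_{n\to\infty}\|(f^n)^*\omega^{s+1}\|_U^{1/n}<d^s$.
\item[3)] Every $f$-invariant probability measure on $A$ of entropy $s\log d$ is a convex combination of the $\nu_i$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
The $\Lambda$-invariant elements of $\Cc_p(U)$ are the convex combinations of the attracting currents of $f$ in $\Cc_p(U)$. The equilibrium measures of these currents are exactly the ergodic measures of maximal entropy on $A$. A minimal quasi-attractor of dimension $s$ supports a unique invariant current in $\Cc_p(\Pb^k)$ and a unique measure of maximal entropy, which is hyperbolic.
\end{corollary}

These statements answer Questions 4, 6 and 7 of \cite{Ta18} (numbered as in the arXiv version). To our knowledge, exponential speed and hyperbolicity were previously known only under additional hypotheses. One required either that $p=1$ and $f$ has small topological degree on $U$ \cite{DT}, or convexity conditions together with $\|\bigwedge^{s+1}Df\|<1$ \cite{Ta13}. The most general versions are in \cite{Ta18}; see also \cite{Ta21} for later consequences of that paper. For $k=2$ and under further assumptions, uniqueness of the measure is due to Daurat \cite{Da16}. In general, \cite{Ta18} gives the bound $o(d^{sn})$ in 2), on a part of $U$. Non-strict inequalities related to 1) and 2) appear in \cite{dT06,Du12} and, for H\'enon-like maps, in \cite{BDR}. The recent uniqueness theorem of Luo and Zhou \cite{LZ} concerns the global maximum of the entropy, which is $k\log d$ here.

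Let $a_n$ be the mass of $d^{-sn}(f^n)^*\omega^{s+1}$ near the support of $\tau_i$. The proof improves the decay of $a_n$ in three steps. A random perturbation of $f$ first gives $\sum a_n<\infty$, which leads to the convergence without speed. A large deviation estimate for $Df^n$ then shows that $a_n$ decays faster than any power of $n$. Such a decay excludes a zero exponent, and a second use of the large deviations gives the exponential rate.

Several tools come from earlier work. Regularization along structural disks and the $\ddc$-method are due to Dinh and Sibony \cite{DS09,DS10,Di07}. Lemma \ref{le-grotzsch} adapts the classical Gr\"otzsch inequality. Section \ref{sec-aval} uses the avalanche principle of Goldstein and Schlag and their way of deriving convergence rates from it \cite{GS01,Sc}. The entropy estimate follows Gromov \cite{Gr03}, as localized in \cite{dT06,Di07}.

Section \ref{sec-basic} contains preliminaries and Section \ref{sec-dyn} the convergence without speed. The large deviations are proved in Section \ref{sec-ld}, the hyperbolicity in Section \ref{sec-hyp}, and the rest of the two theorems in Section \ref{sec-speed}. The last section deals with quasi-attractors.

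\section{Basic facts about currents in a trapping region}\label{sec-basic}
If $s=0$ then $A$ is a finite union of sinks and our statements are elementary. If $s=k$ they are trivial or due to Briend and Duval (see \cite{DS10}). So we assume that $1\leq s\leq k-1$. The constants $C,\gamma>0$ and $0<\lambda<1$ may change from line to line.

\subsection{Setting}
We use the following two results.

\begin{theorem}[\cite{Ta18}]\label{th-taflin}
Let $U$ be a trapping region of dimension $s$. Then $T^{s+1}=0$ on the basin $\Bc:=\cup_nf^{-n}(U)$, and the set of attracting currents in $\Cc_p(U)$ is finite and non-empty. After replacing $f$ by an iterate $f^{n_0}$, each of them, $\tau_i$, is supported in a trapping region $V_i\subset U$ such that $\Lambda^nR\to\tau_i$ for all continuous $R\in\Cc_p(V_i)$. Moreover, $\nu_i$ is mixing, has maximal entropy $s\log d$ on $A$ and has at least $s$ positive exponents.
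\end{theorem}

\begin{lemma}[{\cite[Proposition 4.7]{Di07}}]\label{le-dinh}
If $S\in\Cc_p(\Pb^k)$ and $\chi\geq0$ is smooth, then the sequence $\Lambda^n(\chi S)$ has bounded mass, and its limit values are positive closed currents of mass $\la S\wedge T^s,\chi\ra$.
\end{lemma}

Until Section \ref{sec-qa} we replace $f$ by $f^{n_0}$, which is harmless for both theorems. Write $\omega=T+\ddc\varphi$ with $\varphi$ H\"older continuous, so that
$$\omega_n:=(f^n)^*\omega=d^nT+\ddc(\varphi\circ f^n).$$
We let $\Lambda=d^{-s}f_*$ act in all bidegrees. Recall that $f_*(S\wedge T^s)=\Lambda S\wedge T^s$. By regularizing $T^{s+1}$ we get a smooth real $(s,s)$-form $\phi_0$ with $\ddc\phi_0=\omega^{s+1}$ near $\overline U$. For $K\Subset\Bc$, set
$$a_n(K):=d^{-sn}\int_K\omega_n^{s+1}\wedge\omega^{p-1}.$$
By Stokes' formula this sequence is bounded. Let $\|\cdot\|_{-2}$ be the norm dual to $\|\cdot\|_{\mathcal C^2}$.

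\begin{lemma}\label{le-holder}
Let $0<\alpha\leq1$ and let $\chi\geq0$ be smooth with support in $K\Subset\Bc$. For $T_1,\ldots,T_{s+1}$ chosen among $T$ and the forms $d^{-j}\omega_j$, and for $S,S'\in\Cc_p(\Pb^k)$, we have, with uniform constants,
\begin{align}
|\la(S-S')\wedge T_1\wedge\cdots\wedge T_s,F\ra|&\leq C\|F\|_{\mathcal C^\alpha}\|S-S'\|_{-2}^\gamma,\label{eq-h1}\\
\la\Lambda^n(\chi\omega^{p-1}),T_1\wedge\cdots\wedge T_{s+1}\ra&\leq Ca_n(K)^\gamma.\label{eq-h2}
\end{align}
\end{lemma}
\begin{proof}
We have $T_i=T+\ddc\varphi_i$, where the $\varphi_i$ are bounded in a H\"older space of small exponent. For a smooth form $\phi$,
$$\la(S-S')\wedge T_1,\phi\ra=\la S-S',\omega\wedge\phi+(\varphi_1-\varphi)\ddc\phi\ra.$$
So \eqref{eq-h1} follows by interpolation between H\"older spaces and induction on the number of factors. On $\Bc$, the product $T_1\wedge\cdots\wedge T_{s+1}$ equals $\sum_i\ddc(\varphi_iT_1\wedge\cdots\wedge T_{i-1}\wedge T^{s+1-i})$. Write $\ddc(\chi\omega^{p-1})=c(S-S')$ with $S,S'\in\Cc_p(\Pb^k)$. Then $\|\Lambda^n(S-S')\|_{-2}\leq Ca_n(K)$, and \eqref{eq-h1} gives \eqref{eq-h2}.
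\end{proof}

In homogeneous coordinates, $\omega$ is $\|z\|^{-4}$ times a sum of terms $i\eta\wedge\bar\eta$ with $\eta$ holomorphic. Hence, if $\alpha_1,\ldots,\alpha_l$ are holomorphic pull-backs to $\Pb^l$ of Fubini-Study forms, the density $Q$ of $\alpha_1\wedge\cdots\wedge\alpha_l$ satisfies
\begin{equation}\label{eq-logpsh}
\ddc\log Q\geq-4(\alpha_1+\cdots+\alpha_l).
\end{equation}
If $Q=Q'+Q''>0$, where $Q',Q''\geq0$ are smooth and $\ddc\log Q'$, $\ddc\log Q''\geq-\Theta$, then
\begin{equation}\label{eq-grad}
\ddc\log Q+\Theta\geq d(Q'/Q)\wedge d^c(Q'/Q)\geq0.
\end{equation}
Indeed, with $x=Q'/Q$ and $u=\log(Q'/Q'')$, the left-hand side is at least $x(1-x)\,du\wedge d^cu$, while $dx=x(1-x)\,du$.

\subsection{Regularization}
For $y\in\mathfrak{sl}_{k+1}(\Cb)$, let $\sigma_y$ be the automorphism of $\Pb^k$ induced by $\exp y$. Fix a small $\delta>0$ such that $\sigma_y(f(\overline V))\subset V$ for $|y|\leq2\delta$ and $V=U,V_1,\ldots,V_m$. Let $\rho$ be a smooth radial probability measure whose density is positive exactly on $\{|y|<\delta\}$. For $0<r\leq2$, define the smooth forms
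$$S^{(r)}:=\int(\sigma_{ry})_*S\,d\rho(y),\qquad PS:=(\Lambda S)^{(1)}.$$
The operator $P$ preserves positivity and commutes with $\ddc$. It sends sets of bounded mass to $\mathcal C^1$-bounded sets.

\begin{lemma}\label{le-reg}
Let $S\in\Cc_p(\Pb^k)$ and let $K\subset\overline U$ be a compact set containing $\sigma_y(\supp S)$ for all $|y|\leq\delta$.
\begin{itemize}
\item[1)] $S^{(1)}-S=\ddc W(S)$, where $W(S)$ is a positive current supported in $K$. Near $\supp S$ we have $S^{(1)}\geq c\,\omega^p$ and $W(S)\geq c\,\omega^{p-1}$ for some $c>0$.
\item[2)] For $r\leq1$, the number $\Ec_n(S,r):=\la\Lambda^n(S^{(r)}-S^{(r/2)}),\phi_0\ra$ lies in $[0,Ca_n(K)]$. Moreover, for $n\geq1$,
\begin{equation}\label{eq-depth}
\|\Lambda^n(S^{(r)}-S)\|_{-2}\leq C\big(na_n(K)+2^{-n}\big).
\end{equation}
The constants $C$ do not depend on $S,r,n$.
\end{itemize}
\end{lemma}
\begin{proof}
By strong positivity, $\la S,\phi\ra=\int\phi(v,\bar v)\,d\mathsf m_S$ for a probability measure $\mathsf m_S$ on the Grassmann bundle of tangent $s$-planes. Here $v$ is a unit $s$-vector spanning the plane, and we omit normalizing constants. Let $u(y):=\la(\sigma_y)_*S,\phi\ra$, $v_y:=D\sigma_y(v)$ and $\xi_a:=\partial\sigma_y/\partial y_a$. As $S$ is closed, integration against $S$ commutes with $\partial$ and $\bar\partial$. Therefore
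\begin{equation}\label{eq-deriv}
\frac{\partial u}{\partial y_a}=\int\partial\phi(\xi_a\wedge v_y,\overline{v_y})\,d\mathsf m_S,\qquad
\Delta u=\sum_a\int\ddc\phi(\xi_a\wedge v_y,\overline{\xi_a\wedge v_y})\,d\mathsf m_S.
\end{equation}
We have $\la S^{(r)}-S,\phi\ra=\int G_r\Delta u$, where $G_r$ is an average of Green functions of balls. It is positive on $\{|y|<r\delta\}$ and zero elsewhere. Thus $S^{(r)}-S$ is the $\ddc$ of a positive current supported in $K$, and this defines $W(S)$.

The $\xi_a$ span the tangent space, and each orbit map from the $y$-space to the Grassmann bundle is a submersion. Also, the mean of a positive form over an open set of planes is comparable to its trace. These facts give the lower bounds in 1). They also give $\int_{|y|<\delta}\Delta u\leq C\int_K\ddc\phi\wedge\omega^{p-1}$ when $\ddc\phi\geq0$ on $K$.

Take $\phi=d^{-sn}(f^n)^*\phi_0$. Then $u$ is plurisubharmonic, so $\la S^{(r)},\phi\ra$ is non-decreasing and convex in $\log r$. Since $G_1-G_{1/2}$ is bounded, $0\leq\Ec_n(S,r)\leq\Ec_n(S,1)\leq Ca_n(K)$. We also have $\Ec_n(S,r)\leq Cr\|\phi\|_{\mathcal C^1}\leq Cre^{Cn}$. Finally, $\Lambda^n(S^{(r)}-S)$ is the $\ddc$ of a positive current of mass $\sum_{j\geq0}\Ec_n(S,2^{-j}r)$. We get \eqref{eq-depth} by using the first bound for the first $O(n)$ terms and the second bound for the others.
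\end{proof}

\section{Dynamics in the set of currents}\label{sec-dyn}
\subsection{A summability property}
\begin{proposition}\label{prop-sum}
For each $\tau=\tau_i$ there is a compact set $K=K_i\subset V_i$ such that $\supp\tau\subset f(K)$, $\sigma_y(f(K))\subset K$ for $|y|\leq\delta$, and
\begin{equation}\label{eq-tail}
\sum_{j\geq n}a_j(K)\leq Ca_n(K)+C\la\Lambda^n(\tau^{(1)}-\tau),\phi_0\ra.
\end{equation}
Moreover, $\Lambda^nS\to\tau$ uniformly in $S\in\Cc_p(K)$.
\end{proposition}
\begin{proof}
We have $P^{j+1}\tau-P^j\tau=\ddc P^jW(\tau)$. Testing against $\phi_0$ shows that $W':=\sum_{j\geq0}P^jW(\tau)$ has finite mass. So $P^j\tau$ converges to a form $R=PR\in\Cc_p(V_i)$, and $R-\tau^{(1)}=\ddc PW'$.

Let $K:=\supp R$. It is the union of the sets $\sigma_y(f(K))$, $|y|\leq\delta$. As $R$ is smooth, $\Lambda^nR\to\tau$, and hence $\supp\tau\subset f(K)$. It follows that $PW'$ is a bounded form supported in $K$. Therefore
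$$\la\Lambda^n(R-\tau),\phi_0\ra\leq Ca_n(K)+\la\Lambda^n(\tau^{(1)}-\tau),\phi_0\ra.$$
On the other hand, $R-\Lambda R=\ddc W(\Lambda R)$, and $W(\Lambda R)\geq c\,\omega^{p-1}$ on a neighborhood $N$ of $f(K)$. Thus
$$\la\Lambda^jR-\Lambda^{j+1}R,\phi_0\ra\geq c\,a_j(N)\geq c'a_{j+1}(K).$$
The last step is the Chern-Levine-Nirenberg inequality, since $f_*(\omega^{p-1})\leq C(f_*\omega)^{p-1}$ and $f_*\omega$ has continuous potentials. Summing over $j\geq n$ gives \eqref{eq-tail}.

In particular $\liminf na_n(K)=0$. The forms $S^{(1)}$ with $S\in\Cc_p(f(K))$ form a $\mathcal C^0$-compact subset of $\Cc_p(V_i)$, so $\Lambda^nS^{(1)}\to\tau$ uniformly. By \eqref{eq-depth}, the supremum of $\|\Lambda^nS-\tau\|_{-2}$ over $\Cc_p(f(K))$ has lower limit $0$. It is non-increasing in $n$, so it tends to $0$.
\end{proof}

Let $\Bc_i:=\cup_nf^{-n}(\operatorname{int}K_i)$. If $S\in\Cc_p(\Pb^k)$ and $\chi\geq0$ is smooth with compact support in $\Bc_i$, then
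\begin{equation}\label{eq-cut}
\Lambda^n(\chi S)\longrightarrow\la S\wedge T^s,\chi\ra\tau_i.
\end{equation}
Indeed, the limit values are described by Lemma \ref{le-dinh} and are supported in $K_i$. For every $l$, each of them is the image by $\Lambda^l$ of another one.

Taking $S=\omega^p$, we see that the sets $\Bc_i\cap\supp T^s$ are pairwise disjoint. Define
$$c_i(S):=(S\wedge T^s)(\Bc_i),\qquad c(S):=\sum_ic_i(S)\leq1.$$
By \eqref{eq-cut}, every limit value of $\Lambda^nS$ dominates $\sum c_i(S)\tau_i$. So $\Lambda^nS$ converges to this current as soon as $c(S)=1$.

\subsection{Convergence on the whole trapping region}
Let $0\leq\psi\leq1$ be smooth, equal to $1$ on $f(K_i)$ and compactly supported in $\operatorname{int}K_i$. The functions $\Psi_n:=n^{-1}\sum_{j<n}\psi\circ f^j$ converge pointwise to $\mathbf 1_{\Bc_i}$.

\begin{lemma}\label{le-grotzsch}
If $S\in\Cc_p(f(\overline U))$ and $0<r<r'\leq1$, then
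$$|\la(S^{(r')}-S^{(r)})\wedge T^s,\Psi_n\ra|^2\leq\frac{C\log(r'/r)}{n^2}\sum_{j<n}\la\Lambda^j(S^{(2r')}-S^{(r')})\wedge T^s,\varphi\ra.$$
In particular, $c_i(S^{(r)})$ does not depend on $r\in(0,1]$.
\end{lemma}
\begin{proof}
An orbit meets $\{0<\psi<1\}$ at most once. So at each point at most one of the differentials $d(\psi\circ f^j)$ is non-zero, and $d\Psi_n\wedge d^c\Psi_n\leq Cn^{-2}\sum_{j<n}\omega_j$.

Fix $|y|<\delta$ and set $\sigma(\theta,x):=\sigma_{\theta y}(x)$ for $|\theta|\leq2$. The current $\Theta:=S\wedge\sigma^*T^s$ is positive closed of bidimension $(1,1)$. Its slices by the projection $\pi$ to the $\theta$-disk are probability measures. For a continuous function $F$, put
$$u_F(\theta):=\la(\sigma_{\theta y})_*S\wedge T^s,F\ra,\quad\text{i.e.}\quad u_F=\pi_*((F\circ\sigma)\Theta).$$
The Cauchy-Schwarz inequality and the vanishing of $T^{s+1}$ on $U$ give
$$du_{\Psi_n}\wedge d^cu_{\Psi_n}\leq\pi_*\big(\sigma^*(d\Psi_n\wedge d^c\Psi_n)\wedge\Theta\big)\leq\frac C{n^2}\sum_{j<n}\ddc u_{\varphi\circ f^j}.$$
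The squared difference between the means of $u_{\Psi_n}$ on the circles of radii $r$ and $r'$ is at most $C\log(r'/r)$ times its Dirichlet integral on $\{|\theta|<r'\}$. By Jensen's formula, the mass of $\ddc u_{\varphi\circ f^j}$ on this disk is at most $C$ times the difference between the means of $u_{\varphi\circ f^j}$ at radii $2r'$ and $r'$. Integrating in $y$ gives the inequality. Its right-hand side is $O(1/n)$ for fixed $r$, which proves the last assertion.
\end{proof}

\begin{theorem}\label{th-qual}
For every $S\in\Cc_p(\Bc)$ we have $c(S)=1$ and $\Lambda^nS\to\sum c_i(S)\tau_i$.
\end{theorem}
\begin{proof}
\emph{Fixed points of $P$.} They form a convex $\mathcal C^0$-compact subset of $\Cc_p(\overline U)$, on which $c$ is affine and continuous. Let $R$ be an extremal one. The interior of $\supp R$ is a trapping region of dimension $s$, so it supports some $\tau_i$. By Lemma \ref{le-reg}, $R$ is strictly positive near $f(\supp R)\supset\supp\tau_i$. Hence $R\geq\eps\tau_i^{(r)}$ for small $\eps$ and $r$. Taking Ces\`aro means under $P$, we get $R\geq\eps R'$ with $R'=PR'\in\Cc_p(K_i)$. By extremality $R=R'$, so $c(R)=1$. By the Krein-Milman theorem, $c=1$ on all the fixed points.

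\emph{Smooth forms.} Let $S\in\Cc_p(\overline U)$ be smooth. Outside the critical values of $f$, the forms $(\Lambda S)^{(r)}$ tend to $\Lambda S$ locally uniformly as $r\to0$. The measure $\Lambda S\wedge T^s=f_*(S\wedge T^s)$ does not charge proper analytic sets, because $T$ has bounded potentials. So the probability measures $(\Lambda S)^{(r)}\wedge T^s$ converge to it in total variation. By Lemma \ref{le-grotzsch}, $c(PS)=c(\Lambda S)=c(S)$. A subsequence of the Ces\`aro means of $P^nS$ converges uniformly to a fixed point of $P$. Hence $c(S)=1$.

\emph{General case.} As $c(\Lambda S)=c(S)$, we can assume that $S\in\Cc_p(f(\overline U))$. By the previous case and Lemma \ref{le-grotzsch}, $\Lambda^j(S^{(1)}-S^{(1/2)})\to0$. So, for $r'=1/2$, the sum in that lemma is $o(n)$. Choose $r=e^{-bn}$ with $b$ a large constant. We get $\la(S^{(1/2)}-S^{(r)})\wedge T^s,\Psi_n\ra\to0$. Since $\|\Psi_n\|_{\mathcal C^1}\leq Ce^{Cn}$ and $\|S^{(r)}-S\|_{-2}\leq Cr$, the estimate \eqref{eq-h1} gives $\la(S^{(r)}-S)\wedge T^s,\Psi_n\ra\to0$. Therefore $c_i(S)=c_i(S^{(1/2)})$ for all $i$, and $c(S)=1$.
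\end{proof}

\subsection{A first bound on the exponents}
Let $\chi_1\geq\cdots\geq\chi_k$ be the exponents of $\nu=\nu_i$ and let $L_l=L_l(\nu):=\chi_1+\cdots+\chi_l$. With $\tau=\tau_i$, set
$$\mu_j:=\Lambda^j\tau^{(1/2)}\wedge T^s=f^j_*\mu_0,\qquad B_n(x):=\textstyle\bigwedge^sD_xf^n.$$
The measures $\mu_j$ converge to $\nu$, and $\supp\tau^{(1/2)}\subset\operatorname{int}K_i$.

\begin{lemma}\label{le-jensen}
We have
\begin{equation}\label{eq-jensen}
nL_{s+1}\leq\int\log^+\|B_n\|\,d\mu_0+\gamma\log a_n(K_i)+C.
\end{equation}
In particular, $\chi_{s+1}\leq0$.
\end{lemma}
\begin{proof}
Let $F:=\log(\eps+\omega_n^{s+1}\wedge\omega^{p-1}/\omega^k)$. By \eqref{eq-logpsh} and \eqref{eq-grad}, $\ddc F\geq-C(\omega+\omega_n)$. Put $F':=F+C\varphi+C\varphi\circ f^n$. With the notation of Lemma \ref{le-grotzsch} for $S=\tau$, the function $u_{F'}$ is subharmonic. Hence $\int F\,d\mu_0\geq\int F\,d\nu-C$. Letting $\eps\to0$ and using subadditivity, we obtain
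$$\int\log\|{\textstyle\bigwedge^{s+1}}Df^n\|\,d\mu_0\geq nL_{s+1}-C.$$
We have $\|\bigwedge^{s+1}Df^n\|=\varsigma_n\|B_n\|$, where $\varsigma_n$ is the $(s+1)$-th singular value of $Df^n$. The restriction of $Df^n$ to any $p$-plane has norm at least $\varsigma_n$. As $T^s$ is strongly positive, $\varsigma_n^2\,T^s\wedge\omega^p\leq C\omega_n\wedge T^s\wedge\omega^{p-1}$. By \eqref{eq-h2}, $\int\varsigma_n^2\,d\mu_0\leq Ca_n(K_i)^\gamma$. The concavity of the logarithm gives \eqref{eq-jensen}.

Finally, subadditivity and $\mu_j\to\nu$ imply $\limsup n^{-1}\int\log^+\|B_n\|\,d\mu_0\leq L_s$. So $L_{s+1}\leq L_s$.
\end{proof}

\section{Large deviations}\label{sec-ld}
The next estimate says that, outside a set of exponentially small measure, $s$-dimensional volumes grow at the rate given by the exponents.

Let $h\colon\Pb^s\to\Pb^k$ be a non-constant holomorphic map and let $\omega'$ be the Fubini-Study form of $\Pb^s$. Let $e_n=d^ne_0$ be the algebraic degree of $h_n:=f^n\circ h$. Define
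$$\alpha_n:=h_n^*\omega,\quad g_n:=\omega'+\sum_{j=0}^n\alpha_j,\quad J_n:=\frac{\alpha_n^s}{\omega'^s},\quad Q_n:=\frac{g_n^s}{\omega'^s},\quad q_n:=\log\frac{Q_{n+1}}{Q_n}.$$
We work with $Q_n$ rather than $J_n$ because $0\leq q_n\leq C$. The current $\wT:=e_n^{-1}h_n^*T$ has mass $1$ and does not depend on $n$.

\begin{proposition}\label{prop-ld}
Let $K\subset\Bc$ be a compact set which supports at least one $\tau_i$ and satisfies $f(K)\subset K$. Let $\psi$ be a smooth function on $\Pb^k$, let $t\in\{0,1\}$, and let $c$ be such that
$$c>\int\psi\,d\nu_i-tL_s(\nu_i)\quad\text{whenever }\supp\tau_i\subset K.$$
There exist $0<\beta<1$ and $C>0$ with the following property. For every $h$, and every smooth $\chi\geq0$ on $\Pb^s$ with $\|\chi\|_{\mathcal C^2}\leq1$ and $h(\supp\chi)\subset K$, the weights
$$w_n:=\chi e^{\beta Y_n},\qquad Y_n:=\sum_{j<n}\Big(\psi\circ h_j-\frac t2q_j\Big),$$
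satisfy
\begin{equation}\label{eq-ld}
\int w_n\,(\wT^s+e_n^{-s}g_n^s)\leq Ce^{\beta cn}.
\end{equation}
Moreover, uniformly in $h$, $n$ and $\eps>0$,
\begin{equation}\label{eq-thin}
\wT^s(\{J_n\leq\eps Q_n\})\leq C\eps^\gamma.
\end{equation}
\end{proposition}

In the next two subsections $\beta$ is small, and the constants do not depend on $h,\chi,\beta,n$. Set $M_n:=\int w_n\wT^s$ and $\vartheta:=9/10$. Observe that $e^{-C\beta}w_n\leq w_{n+1}\leq e^{C\beta}w_n$.

\subsection{Weighted masses}
Let $\Omega_n:=\ddc\log Q_n+(4s+1)g_n$. Expanding $g_n^s$ and using \eqref{eq-logpsh} and \eqref{eq-grad}, we find
\begin{equation}\label{eq-omega}
\Omega_n\geq g_n,\qquad dq_{n-1}\wedge d^cq_{n-1}\leq C\Omega_n,\qquad d(J_n/Q_n)\wedge d^c(J_n/Q_n)\leq\Omega_n.
\end{equation}
We also have $\Omega_n-\Omega_{n-1}=\ddc q_{n-1}+(4s+1)\alpha_n$ and $\alpha_n=e_n\wT+\ddc(\varphi\circ h_n)$. The positive closed forms
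$$\Gamma_n:=2e_n^{-1}\Omega_n+\sum_{j=0}^n(3/4)^{n-j}e_j^{-1}\Omega_j$$
have bounded mass. Since $3/d\leq2\cdot3/4$, they satisfy
\begin{equation}\label{eq-gamma}
\Gamma_n\leq\Gamma_n'+e_n^{-1}\ddc b_n,\qquad\text{where }\ \Gamma'_n:=\tfrac34\Gamma_{n-1}+C\wT\ \text{ and }\ |b_n|\leq C.
\end{equation}
Moreover $e_n\Gamma_n\geq\sum_j(3/2)^{n-j}\Omega_j$. By the Cauchy-Schwarz inequality with geometric weights, both $dY_n\wedge d^cY_n$ and $\pm\ddc Y_n$ are at most $Ce_n\Gamma_n$. The terms of $\ddc w_n$ which contain a derivative of $\chi$ are bounded by $Ce^{C\beta n}e_n^{1/2}(\omega'+\Gamma_n)$. Hence
\begin{equation}\label{eq-ddcw}
\pm e_n^{-1}\ddc w_n\leq C\beta w_n\Gamma_n+Cd^{-n/3}(\omega'+\Gamma_n).
\end{equation}

\begin{lemma}\label{le-mass}
For $0\leq a\leq s$ we have $I_a(n):=\int w_n\Gamma_n^a\wedge\wT^{s-a}\leq C(M_n+\vartheta^n)$.
\end{lemma}
\begin{proof}
Let $\Xi$ be a product of $s-1$ factors among $\Gamma_n,\Gamma_n',\wT$. Multiply \eqref{eq-gamma} by $w_n\Xi$, integrate by parts and use \eqref{eq-ddcw}. After absorbing the term containing $\beta$, we get
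$$\int w_n\Gamma_n\wedge\Xi\leq(1+C\beta)\int w_n\Gamma_n'\wedge\Xi+Cd^{-n/3}.$$
In this way we replace each factor $\Gamma_n$ by $\Gamma'_n$. We then replace $w_n$ by $w_{n-1}$. For $a\geq1$ this gives
$$I_a(n)\leq\tfrac45I_a(n-1)+C\sum_{b<a}I_b(n-1)+Cd^{-n/3}.$$
We have $I_a(0)\leq C$, $d^{-1/3}<\vartheta$ and $I_0(j)=M_j\leq e^{C\beta(n-j)}M_n$ for $j\leq n$. The lemma follows by induction on $a$.
\end{proof}

Call a sequence of data $(h,\chi,\beta,n)$ \textit{admissible} if $\beta\to0$, $n\to\infty$ and $M_n/\vartheta^n\to\infty$.

\begin{lemma}\label{le-compare}
Along an admissible sequence, let $F$ be smooth functions on $\Pb^s$ such that $\ddc F\geq-e_n\Gamma_n$, $|F|\leq C'$ and $dF\wedge d^cF\leq C'e_n\Gamma_n$. Then, for each fixed $l\geq0$,
$$\Big|\int w_nF\,(\wT^s-e_{n+l}^{-s}\alpha_{n+l}^s)\Big|\leq\big(C(2/3)^l+o(1)\big)M_n,$$
where $C$ does not depend on $C'$ or $l$. If $w_n$ is replaced by $1$, the bound $C(2/3)^l$ holds for all $h$ and $n$.
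\end{lemma}
\begin{proof}
Let $\Xi:=\sum_{a<s}\wT^a\wedge(e_{n+l}^{-1}\alpha_{n+l})^{s-1-a}$. The left-hand side equals
$$d^{-l}e_n^{-1}\Big|\int(\varphi\circ h_{n+l})\,\ddc(w_nF)\wedge\Xi\Big|.$$
As $\Gamma_n\leq3(4/3)^l\Gamma_{n+l}$, Lemma \ref{le-mass} gives $\int w_n\Gamma_n\wedge\Xi\leq(C(4/3)^l+o(1))M_n$. The form $\ddc(w_nF)-w_n\ddc F$ satisfies the bound \eqref{eq-ddcw}, with a constant depending on $C'$. So it contributes $o(M_n)$.

Next, $\pm\ddc F\leq\ddc F+2e_n\Gamma_n$, and by \eqref{eq-ddcw}
$$\int w_n\ddc F\wedge\Xi=\int F\,\ddc w_n\wedge\Xi=o(e_nM_n).$$
So the remaining term is at most $2d^{-l}\|\varphi\|_\infty\int w_n\Gamma_n\wedge\Xi+o(M_n)$. For the weight $1$ there are no error terms and $\int\Gamma_n\wedge\Xi\leq C$.
\end{proof}

By \eqref{eq-grad} and \eqref{eq-omega}, the lemma applies to $F=\log(\eps+J_n/Q_n)$. Let
$$F_\eps(x):=\log(2\eps+x)-\log(\eps+x).$$
Then $0\leq xF_\eps(x)\leq\eps$ for $x\geq0$, so that $F_\eps(J_n/Q_n)\,\alpha_{n+l}^s\leq e^{Cl}\eps\,g_n^s$. Taking for $l$ a small multiple of $|\log\eps|$, we obtain along admissible sequences
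\begin{equation}\label{eq-nondeg}
\limsup M_n^{-1}\int w_nF_\eps(J_n/Q_n)\,\wT^s\leq C\eps^\gamma.
\end{equation}
Since $F_\eps\geq\log(3/2)$ on $[0,\eps]$, the same computation with the weight $1$ proves \eqref{eq-thin}.

\subsection{Limit measures}
Let $\widehat X$ be the compact space of pairs $(x,H)$, where $x\in\Pb^k$ and $H$ is a self-adjoint operator of rank at most $s$ on $T_x\Pb^k$ with $0\leq H\leq1$. With $H':=D_xf\,H\,(D_xf)^*$, define the continuous maps
$$\widehat f(x,H):=(f(x),H'(1+H')^{-1}),\quad q(x,H):=\log\det(1+H'),\quad J(x,H):=\operatorname{tr}\textstyle\bigwedge^sH.$$
For $z\in\Pb^s$, let $\widehat h_n(z):=(h_n(z),\mathsf{A}\mathsf{A}^*)$, where $\mathsf A=D_zh_n$ and $T_z\Pb^s$ carries the metric $g_n$. The relation $g_{n+1}=g_n+\alpha_{n+1}$ gives
$$\widehat h_{n+1}=\widehat f\circ\widehat h_n,\qquad q_n=q\circ\widehat h_n,\qquad J_n/Q_n=J\circ\widehat h_n.$$
Let $\Lc$ be the set of limits of the probability measures $M_n^{-1}(\widehat h_n)_*(w_n\wT^s)$ along admissible sequences. Replacing $n$ by $n+1$ shows that $\widehat f_*\Lc\subset\Lc$.

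\begin{lemma}\label{le-limit}
Each $\widehat\mu\in\Lc$ projects to $S\wedge T^s$ for some $S\in\Cc_p(K)$, and satisfies $\int F_\eps(J)\,d\widehat\mu\leq C\eps^\gamma$ for all $\eps>0$.
\end{lemma}
\begin{proof}
The second point is \eqref{eq-nondeg}. The positive currents $M_n^{-1}e_n^{-s}(h_n)_*w_n$ are supported in $K$ and have bounded mass by Lemma \ref{le-mass}. For a smooth $(2s-1)$-form $\eta$, the Cauchy-Schwarz inequality gives
$$e_n^{-s}\Big|\int dw_n\wedge h_n^*\eta\Big|\leq C_\eta\big(\beta I_s(n)+d^{-n/3}\big)=o(M_n).$$
So any limit value $S$ of these currents is closed. Let $\mu$ be the projection of $\widehat\mu$. Apply Lemma \ref{le-compare} to $F=u\circ h_n$, where $u$ is smooth with small $\mathcal C^2$-norm. We get $|\la\mu-S\wedge d^{-sl}\omega_l^s,u\ra|\leq C(2/3)^l$. Letting $l\to\infty$ gives $\mu=S\wedge T^s$. In particular $S$ has mass $1$.
\end{proof}

Let $X:=\psi-tq/2$. Choose $c'<c$ which still satisfies the hypothesis of the proposition.

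\begin{lemma}\label{le-drift}
There is $N\geq1$ such that $\int\sum_{j<N}X\circ\widehat f^j\,d\widehat\mu<c'N$ for all $\widehat\mu\in\Lc$.
\end{lemma}
\begin{proof}
Otherwise, a limit of Ces\`aro means gives an $\widehat f$-invariant probability measure $\widehat\nu$ with $\int X\,d\widehat\nu\geq c'$. By Lemma \ref{le-limit}, $J>0$ almost everywhere, and $\widehat\nu$ projects to $S\wedge T^s$ with $S=\Lambda S\in\Cc_p(K)$. By Theorem \ref{th-qual}, this projection is a convex combination $\sum c_i\nu_i$, where $\supp\tau_i\subset K$ whenever $c_i>0$.

Let $(x,H)$ be $\widehat\nu$-generic. Write $H=\mathsf A\mathsf A^*$ with $\mathsf A\colon\Cb^s\to T_x\Pb^k$. Put $\mathsf A_n:=D_xf^n\mathsf A$ and $\mathsf g_n:=1+\sum_{j=1}^n\mathsf A_j^*\mathsf A_j$. Then
$$\widehat f^n(x,H)=(f^n(x),\mathsf A_n\mathsf g_n^{-1}\mathsf A_n^*),\qquad\sum_{j<n}q\circ\widehat f^j(x,H)=\log\det\mathsf g_n.$$
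By Birkhoff's theorem, there is $\eps>0$ such that $J\circ\widehat f^n(x,H)\geq\eps$ for a set of times of positive density. At these times $\mathsf g_n-\mathsf g_{n-1}=\mathsf A_n^*\mathsf A_n\geq\eps\mathsf g_n$. So the smallest eigenvalue of $\mathsf g_n$ grows exponentially, and every non-zero vector of the $s$-plane $\mathsf A(\Cb^s)$ has a positive exponent.

By Lemma \ref{le-jensen}, this plane is complementary to the $p$-plane of vectors with non-positive exponent. The one-sided Oseledets theorem \cite{Ru79} then gives $n^{-1}\log\det(\mathsf A_n^*\mathsf A_n)\to2L_s(\nu_i)$ if $x$ is $\nu_i$-generic. Hence $\int q\,d\widehat\nu\geq2\sum c_iL_s(\nu_i)$. It follows that $\int X\,d\widehat\nu<c'$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop-ld}]
By Lemma \ref{le-drift} and compactness, there are $\beta_0$ and $n_1$ such that
$$\int w_n(Y_{n+N}-Y_n)\,\wT^s\leq c'NM_n$$
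whenever $\beta\leq\beta_0$, $n\geq n_1$ and $M_n\geq\vartheta^{n/2}$. In this case, for $\beta$ small enough,
$$M_{n+N}\leq(1+\beta c'N+C\beta^2N^2)M_n\leq e^{\beta cN}M_n.$$
If $M_n<\vartheta^{n/2}$, then $M_{n+N}\leq C\vartheta^{n/2}$. Fix $\beta$ so small that in addition $\vartheta^{1/2}\leq e^{\beta c}$. By induction $M_n\leq Ce^{\beta cn}$. As $g_n\leq e_n\Gamma_n$, Lemma \ref{le-mass} gives \eqref{eq-ld}.
\end{proof}

We will take for $\Pb^s$ the linear subspaces $Z\subset\Pb^k$ of dimension $s$, and average for the unitarily invariant probability $dZ$. Recall that $\int[Z]\,dZ=\omega^p$, and that $\omega^s|_Z\,dZ$ is the invariant volume of the Grassmann bundle.

The functions $\psi$ are chosen as follows. Let $G_n\geq0$ be a continuous submultiplicative cocycle over $f$ whose exponent for $\nu_i$ is less than a given number $l_i$. Then there is a smooth $\psi$ such that
\begin{equation}\label{eq-psi}
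\int\psi\,d\nu_i<l_i\qquad\text{and}\qquad\log G_n\leq\sum_{j<n}\psi\circ f^j+C.
\end{equation}
Indeed, take $\psi$ slightly larger than $N^{-1}\log(G_N+\eps)$, with $N$ large and $\eps$ small. Then average over the $N$ ways of cutting $[0,n)$ into blocks of length $N$.

\section{Hyperbolicity of the equilibrium measures}\label{sec-hyp}
We fix $\tau=\tau_i$, $\nu=\nu_i$ and $K=K_i$, and we write $a_n=a_n(K)$. Let $\chi\geq0$ be a smooth function with small $\mathcal C^2$-norm, supported in $K$ and positive on $\supp\tau^{(1/2)}$. With $\kappa:=1/(2-\beta)$, H\"older's inequality gives, for functions $\zeta\geq0$ and $Q>0$,
\begin{equation}\label{eq-interp}
\int\zeta Q^{1/2}\leq\Big(\int\zeta^2\Big)^{1-\kappa}\Big(\int(\zeta Q^{-1/2})^\beta Q\Big)^\kappa.
\end{equation}

\subsection{Superpolynomial decay}
\begin{proposition}\label{prop-super}
We have $a_n=O(n^{-b})$ for every $b>0$.
\end{proposition}
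\begin{proof}
Fix $\eps>0$. As $\chi_{s+1}\leq0$, we can choose $\psi$ as in \eqref{eq-psi} for $G_n=\|\bigwedge^{s+1}Df^n\|$, with $\int\psi\,d\nu<L_s+\eps$. We use Proposition \ref{prop-ld} with $t=1$, $c=\eps$ and $h=\sigma_y\circ f^l|_Z$, where $|y|\leq\delta$ and $l\geq1$.

The form $S:=\tau^{(1/2)}$ is represented on the Grassmann bundle by a measure $\mathsf m_S$ of density at most $C\chi$. Let
$$u(y):=\la\Lambda^n(\sigma_y)_*\Lambda^lS,\phi_0\ra,\qquad\zeta^2:=\sum_a|Df^n(\xi_a)\wedge Dh_n(v)|^2,$$
where $\xi_a$ is taken at the image of the base point by $h$. By \eqref{eq-deriv}, $\Delta u$ is a constant multiple of $e_n^{-s}\int\zeta^2d\mathsf m_S$, and $|\nabla u|\leq Ce_n^{-s}\int\zeta Q_n^{1/2}d\mathsf m_S$. Moreover,
$$\zeta\leq C(G_n\circ h)\,Q_0^{1/2}\leq Ce^{Y_n}Q_n^{1/2}.$$
So \eqref{eq-interp} and \eqref{eq-ld} give
$$|\nabla u|\leq C_\eps(\Delta u)^{1-\kappa}e^{\beta\kappa\eps n}.$$
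The constant does not depend on $l$. As $l\to\infty$, the functions $u$ converge in $\mathcal C^2$. Hence the inequality also holds with $\tau$ in place of $\Lambda^lS$.

This last function $u$ is subharmonic and uniformly bounded on $\{|y|<2\delta\}$. So, for $r\leq1$, the mean of $\Delta u$ on $\{|y|<r\delta\}$ is at most $Cr^{-2}$. Also, $\Ec_n(\tau,r)$ is at most $Cr$ times the mean of $|\nabla u|$ on this ball. Since $2\kappa-1=\beta\kappa$, we obtain
$$\Ec_n(\tau,r)\leq C_\eps(re^{\eps n})^{\beta\kappa}.$$
Now $\la\Lambda^n(\tau^{(1)}-\tau),\phi_0\ra=\sum_{j\geq0}\Ec_n(\tau,2^{-j})$. We use the bound just proved when $2^{-j}\leq e^{-2\eps n}$, and the bound $Ca_n$ of Lemma \ref{le-reg} otherwise. Let $\Sigma_n:=\sum_{j\geq n}a_j$. For $n$ large, \eqref{eq-tail} becomes
$$\Sigma_n\leq C_1\eps n\,a_n+C_\eps e^{-\beta\kappa\eps n},$$
where $C_1$ does not depend on $\eps$. Thus $\Sigma_{n+1}\leq(1-(C_1\eps n)^{-1})\Sigma_n+C_\eps e^{-\beta\kappa\eps n}$. It follows that $\Sigma_n=O(n^{-1/(C_1\eps)})$, and $\eps$ is arbitrary.
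\end{proof}

By \eqref{eq-depth} and \eqref{eq-h1}, we deduce that for every $b>0$
\begin{equation}\label{eq-mu}
|\la\mu_j-\nu,F\ra|\leq C_b\,j^{-b}\|F\|_{\rm Lip}.
\end{equation}

\subsection{Exclusion of a zero exponent}\label{sec-aval}
\begin{proposition}\label{prop-aval}
For $n\geq2$ we have $\int\log^+\|B_n\|\,d\mu_0\leq nL_s+C\log n$.
\end{proposition}
\begin{proof}
Let $L:=L_s$ and $\eps:=\chi_s/20$. Let $\Gc_N$ be the closed set where
$$\big|\log\|B_N\|-NL\big|\leq\eps N,\qquad\log\|B_{2N}\|\geq2N(L-\eps),\qquad\log\|{\textstyle\bigwedge^2}B_N\|\leq N(2L-19\eps).$$
We claim that its complement has measure at most $Ce^{-\gamma N}$ for all the $\mu_l$, and hence for $\nu$.

Take $h=f^l|_Z$, and note that $\mu_0\leq C\int\chi[Z]\wedge T^s\,dZ$. The top exponent of $\bigwedge^2B_n$ is $2L-\chi_s+\chi_{s+1}\leq2L-20\eps$. So the two upper bounds follow from \eqref{eq-psi}, from \eqref{eq-ld} with $t=0$, and from Markov's inequality.

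For the lower bounds, suppose that $\|B_N\circ h\|<e^{N(L-\eps)}$. Then $J_N<e^{2N(L-\eps)}Q_0$. So either $Q_N/Q_0<e^{N(2L-\eps)}$ or $J_N/Q_N<e^{-\eps N}$. The first event is exponentially small by \eqref{eq-ld} with $t=1$ and $\psi=0$. The second is exponentially small by \eqref{eq-thin}. This proves the claim.

Let $N:=\lceil b\log n\rceil$ with $b$ a large constant, and let $\Phi:=\log^+\|B_{2N}\|-\log^+\|B_N\|$. Suppose that $l\leq2n$ and that $f^{jN}(x)\in\Gc_N$ for $0\leq j\leq l$. The avalanche principle gives
\begin{equation}\label{eq-ap}
\log\|B_{lN}(x)\|=\sum_{j<l}\Phi(f^{jN}(x))+O(N).
\end{equation}
We recall its proof, which is short in this range. Let $A_j$ be $B_N(f^{jN}(x))$ divided by its norm. Write $A_j=\Pi_j+E_j$, where $\Pi_j$ has rank one and norm one, and $\|E_j\|\leq e^{-17\eps N}$. Then
$$\pi_j:=\|\Pi_{j+1}\Pi_j\|=\|A_{j+1}A_j\|+O(e^{-17\eps N})\geq\tfrac12e^{-4\eps N}.$$
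Expand the product $A_{l-1}\cdots A_0$. The term without any $E_j$ has norm $\prod\pi_j$. A term with $r$ factors $E_j$ has norm at most $(4e^{-9\eps N})^r\prod\pi_j$. Since $le^{-9\eps N}\to0$, we get $\log\|A_{l-1}\cdots A_0\|=\sum_{j<l-1}\log\|A_{j+1}A_j\|+O(1)$, which gives \eqref{eq-ap}.

Now let $\mu$ be $\nu$, or $\mu_j$ with $j\geq\sqrt n$. The hypothesis of \eqref{eq-ap} holds outside a set of $\mu$-measure $O(n^{-2})$. The Lipschitz norm of $\Phi$ is at most $e^{CN}$, which is a fixed power of $n$, so we can use \eqref{eq-mu}. Comparing an arbitrary time with the two nearest multiples of $N$, we obtain
$$\int\log^+\|B_{n'}\|\,d\mu=\frac{n'}N\int\Phi\,d\nu+O(\log n)\qquad\text{for all }n'\leq2n.$$
Let $\ell_n:=\int\log^+\|B_n\|\,d\nu$. The case $\mu=\nu$ gives $\ell_{2n}=2\ell_n+O(\log n)$. As $\ell_n/n\to L$, summing along the times $2^in$ yields $\ell_n=nL+O(\log n)$.

Let $r_n:=\int\log^+\|B_n\|\,d\mu_0-nL$ and $j:=\lceil\sqrt n\rceil$. By subadditivity and the case $\mu=\mu_j$,
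$$r_n\leq r_j+\ell_{n-j}-(n-j)L+O(\log n)\leq r_j+C\log n.$$
Iterating this inequality gives $r_n\leq C\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-measure}, 1)]
By \eqref{eq-jensen} and Proposition \ref{prop-aval}, $n\chi_{s+1}\leq C\log n+\gamma\log a_n$. By Proposition \ref{prop-super}, the right-hand side is negative for $n$ large. So $\chi_{s+1}<0$.
\end{proof}

\section{Speed of convergence and entropy}\label{sec-speed}
\subsection{Exponential speed}
\begin{proof}[Proof of Theorem \ref{th-measure}, 2)]
We prove that
\begin{equation}\label{eq-exp}
a_n(K_0)\leq C\lambda^n\qquad\text{for every compact set }K_0\subset\Bc.
\end{equation}
Take a smooth $\chi\geq0$ of small $\mathcal C^2$-norm, positive on $K_0$ and supported in $K:=f^{-j}(\overline U)$ for some $j$. Let $G_n:=\|\bigwedge^{s+1}Df^n\|$. Since $L_{s+1}(\nu_i)<L_s(\nu_i)$ for all $i$, we can apply Proposition \ref{prop-ld} with $t=1$, a function $\psi$ given by \eqref{eq-psi}, and some $c<0$. Let $h$ be the inclusion of $Z$. Then $G_n\leq Ce^{Y_n}Q_n^{1/2}$.

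For $n$ large, $\omega_n^{s+1}=\ddc(f^n)^*\phi_0$ on $K$. Also, $\|B_n(x)\|$ is at most $C$ times the mean of $Q_n^{1/2}(x)$ over the subspaces $Z$ through $x$. By Stokes' formula,
$$\int\chi^2\omega_n^{s+1}\wedge\omega^{p-1}\leq C\int\chi G_n\|B_n\|\,\omega^k\leq C\int\!\!\int_Z\chi G_nQ_n^{1/2}\,\omega^s\,dZ.$$
As $a_n(K)$ is bounded, $\int\chi G_n^2\,\omega^k\leq Cd^{sn}$. By \eqref{eq-interp} and \eqref{eq-ld}, the last integral is at most $Cd^{sn}e^{\beta\kappa cn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
We have $P^l-\Lambda^l=\sum_{j<l}\Lambda^j(P-\Lambda)P^{l-1-j}$. So \eqref{eq-depth} and \eqref{eq-exp} give
\begin{equation}\label{eq-shadow}
\|\Lambda^nP^lS-\Lambda^{n+l}S\|_{-2}\leq C\lambda^n\qquad\text{for all }l\geq0\text{ and }S\in\Cc_p(\overline U).
\end{equation}
On the Banach space of continuous $(p,p)$-forms supported in $\overline U$, the operator $P$ is compact. Its powers are bounded, because it is positive and $P^l\omega^p$ has mass $1$. Hence $P^l=\sum_az_a^l\Pi_a+O(\lambda^l)$, with finitely many projections $\Pi_a$ and $|z_a|=1$.

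Choose $l_j\to\infty$ such that $z_a^{l_j}\to1$ for all $a$. Applying the decomposition to the uniformly bounded forms $PS$, we get $\limsup_j\|P^{n+l_j}S-P^nS\|_\infty\leq C\lambda^n$. The operators $\Lambda^n$ are uniformly bounded from the sup norm to the mass norm. Using \eqref{eq-shadow} with $l=n$ and with $l=n+l_j$, we obtain
$$\limsup_{j\to\infty}\|\Lambda^{2n}S-\Lambda^{2n+l_j}S\|_{-2}\leq C\lambda^n.$$
By Theorem \ref{th-qual}, $\Lambda^{2n+l_j}S$ tends to $\sum c_i(S)\tau_i$. For odd times, apply this to $\Lambda S$.
\end{proof}

\subsection{Measures of maximal entropy}
\begin{lemma}\label{le-mixed}
Let $K_0\Subset\Bc$, $0\leq a\leq s$ and $s+1\leq a+b\leq k$. For $j_1\geq\cdots\geq j_b\geq0$ we have
$$\int_{K_0}T^a\wedge\omega_{j_1}\wedge\cdots\wedge\omega_{j_b}\wedge\omega^{k-a-b}\leq Cd^{j_1+\cdots+j_{s-a}}\lambda^{j_{s-a+1}}.$$
\end{lemma}
\begin{proof}
If $a+b=s+1$, push forward by $f^{j_b}$ and use \eqref{eq-h2} and \eqref{eq-exp}. Otherwise, insert a cut-off function, write $\omega_{j_b}=d^{j_b}T+\ddc(\varphi\circ f^{j_b})$ and integrate by parts. On a slightly larger compact set, we get $d^{j_b}$ times the integral of type $(a+1,b-1)$, plus at most $C$ times the integral of type $(a,b-1)$. The first one vanishes if $a=s$. If $a<s$, we have $j_b\leq j_{s-a+1}\leq j_{s-a}$. We conclude by induction on $b$.
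\end{proof}

\begin{proof}[Proof of Theorem \ref{th-measure}, 3)]
The topological entropy on $A$ is $s\log d$. So it is enough to show that an ergodic measure $\nu$ on $A$ outside the convex hull of the $\nu_i$ has smaller entropy. There are a smooth $\psi$ and numbers $c<c'$ such that $\max_i\int\psi\,d\nu_i<c<c'<\int\psi\,d\nu$. Let
$$E_n:=\Big\{x\in U:\ \sum_{j<n}\psi(f^j(x))>c'n\Big\},\qquad\varpi_n:=\omega_0+\cdots+\omega_n.$$
Apply \eqref{eq-ld} with $t=0$ to the inclusions of the subspaces $Z$. We get $\int_{E_n}\varpi_n^s\wedge\omega^p\leq Cd^{sn}e^{-\beta(c'-c)n}$.

Expand $\varpi_n^k$ into products $\omega_{j_1}\wedge\cdots\wedge\omega_{j_k}$ with $j_1\geq\cdots\geq j_k$. If $j_{s+1}\leq\eps n$, the product is at most $e^{C\eps n}\varpi_n^s\wedge\omega^p$. If not, its integral on $U$ is at most $Cd^{sn}\lambda^{\eps n}$ by Lemma \ref{le-mixed}. For $\eps$ small we deduce that
$$\int_{E_n}\varpi_n^k\leq Cd^{sn}e^{-\gamma n}.$$
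Up to a constant factor, this is the volume over $E_n$ of the graph of $(f,\ldots,f^n)$.

For $\eta$ small and $n$ large, Birkhoff's theorem gives a set of $\nu$-measure at least $1/2$ whose points have their $(n,\eta)$-Bowen ball in $E_n$. By Lelong's inequality, the graph has volume at least $c(\eta)>0$ over each Bowen ball \cite{Gr03}. So the $(n,2\eta)$-separated subsets of this set have at most $C_\eta d^{sn}e^{-\gamma n}$ elements. Katok's entropy formula \cite{Ka80} gives $h_\nu(f)\leq s\log d-\gamma$.
\end{proof}

\section{Quasi-attractors and remaining questions}\label{sec-qa}
We now return to the original map $f$.

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{th-main}, the fixed points of $\Lambda^{n_0}$ in $\Cc_p(U)$ form the convex hull of the $\tau_i$. It is a simplex, since the $\nu_i$ have disjoint supports. Hence $\Lambda$ permutes the $\tau_i$, and the $\Lambda$-invariant currents are the convex combinations of the averages over its cycles.

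Let $A_i:=\cap_nf^{nn_0}(K_i)$. The set $\cup_{j<n_0}f^j(A_i)$ is an attracting set for $f$, with a trapping region $V\subset\cup_{j<n_0}f^{-j}(\Bc_i)$. Let $S\in\Cc_p(V)$. By \eqref{eq-cut} and a partition of unity, the limit of $\Lambda^{nn_0}S$ only involves the cycle of $\tau_i$. So the average over this cycle is attracting for $f$. Conversely, an attracting current for $f$ is a convex combination of such averages. It is the only attracting current in some neighborhood of its support, so it equals one of them.

The assertion about measures now follows from Theorem \ref{th-measure}. Finally, by \cite{Ta18}, a minimal quasi-attractor of dimension $s$ supports an attracting current which is the only one in some trapping region of dimension $s$ containing the quasi-attractor. We apply the above to this region.
\end{proof}

Our estimates neglect sets of orbits of exponentially small measure. They therefore do not describe the whole attracting set. In particular, we do not know whether $\supp\tau_i$ is always an attracting set for $f^{n_0}$, nor whether every minimal quasi-attractor is an attracting set. We do not address the question in \cite{Ta18} on periodic orbits in quasi-attractors.

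\end{document}
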